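\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Symmetric Quandle Cocycle Invariants of Links and Surface-links
without Diagram Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kamada and Oshiro proved that a colored link or surface-link, orientable or not,
determines a class in symmetric quandle homology. We derive their theorem from one
boundary formula, obtained by counting the ends of the edges of a graph. The formula
gives both the cycle property and the invariance, in all dimensions at once. The
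proof uses neither Roseman's theorem nor the oriented theory, and has no
move-by-move verification.
\end{abstract}

\section{Introduction}

A quandle coloring of an oriented link is a representation of its fundamental
quandle \cite{FR92, Joyce, Matveev}. Carter et al.\ \cite{CJKLS03} refined the
number of colorings by evaluating a cocycle at the crossings of a link diagram, or
at the triple points of a surface-link diagram. Kamada and Oshiro \cite{KO} removed
the need for an orientation by means of good involutions, cf.\ \cite{Ka07}. Their
main theorem (Theorems~6.3 and 8.3 of \cite{KO}) says that the sum $c_{D,C}$ of the
weights of a diagram $D$ with a coloring $C$ is a cycle of the symmetric quandle
complex, and that its homology class is an invariant of the colored link or
surface-link. Their cocycle invariants $\Phi_\theta$ and their estimates of triple
point numbers rest on it. We give a simpler proof of this theorem
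(Theorem~\ref{thm:main}).

The proof in \cite{KO} has two parts in each dimension. The cycle property is shown
by cancelling weights along arcs or double curves, oriented by a checkerboard
coloring. The invariance is shown by examining moves. For surface-links this part is
reduced to the verification of the Roseman moves for oriented diagrams in
\cite{CJKLS03, CKS01}, and Roseman's theorem \cite{Roseman} is then needed to pass
from moves to isotopies. Przytycki and Rosicki \cite{PR} treat oriented knots of any
dimension, also by Roseman moves.

We show that the second part is unnecessary: the same cancellation, applied to the
trace of an isotopy, proves the invariance (Theorem~\ref{thm:boundary}). Viewing an
isotopy as a colored diagram one dimension higher is an idea of Fenn, Rourke and
Sanderson \cite{FRS07}. They work with framed links, whose projections can be made
immersions. Carter, Kamada and Saito \cite{CKS01} represent quandle cycles and
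boundaries by diagrams in low dimensions, using explicit models for the singular
points. What we add is a pigeonhole argument (Lemma~\ref{lem:pigeon}). It shows that
all weights vanish near the singular values of the projection, whatever the
singularities are, so that they need be neither removed nor classified. Besides this
we use the parametric transversality theorem and, to identify colorings of diagrams
with colorings of links, the Wirtinger presentation. The proof also shows that the
homology class is invariant under colored cobordisms with generic projection.

The paper is arranged as follows. In \S\ref{sec:homology} we recall the chain
complex, and in \S\ref{sec:weights} we define colorings and weights. The boundary
formula is proved in \S\ref{sec:boundary}, and the main theorem is deduced in
\S\ref{sec:invariants}. In \S\ref{sec:applications} we recover the comparison with
the oriented invariants and the estimates of triple point numbers. All manifolds and
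isotopies are smooth.

\section{The chain complex of a symmetric quandle}\label{sec:homology}

A {\it quandle} is a set $X$ with an operation $(x,z)\mapsto x^z$ such that
$x^x=x$ and each map $x\mapsto x^z$ is an automorphism of $X$. A {\it symmetric
quandle} $(X,\rho)$ has in addition an involution $\rho$ with
$\rho(x^z)=\rho(x)^z$ and $(x^z)^{\rho(z)}=x$. Its {\it associated group} is
\[
G_{(X,\rho)}=\langle\, x\in X \mid x^z=z^{-1}xz,\ \rho(x)=x^{-1}\,\rangle .
\]
We fix $(X,\rho)$ and a set $Y$ with a right action of this group.

For $s=(y,x_1,\dots,x_k)\in Y\times X^k$, let $d_is$ be $s$ with $x_i$ deleted, and
put
\[
r_is=(y^{x_i},x_1^{x_i},\dots,x_{i-1}^{x_i},\rho(x_i),x_{i+1},\dots,x_k),
\qquad
\partial s=\sum_{i=1}^k(-1)^i(d_is-d_ir_is).
\]
In the free abelian group on all such tuples, let $N$ be the subgroup generated by
the elements $s+r_is$ and by the tuples with $x_i=x_{i+1}$ for some $i$. The
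quotient, graded by $k$, is the complex $C_*=C_*^{{\rm Q},\rho}(X)_Y$ of \cite{KO}.
Its homology is denoted by $H_*^{{\rm Q},\rho}(X)_Y$. In $C_*$ we have
\begin{equation}\label{eq:relations}
r_is=-s,\qquad\mbox{and}\qquad s=0\ \mbox{ if }\ x_{i+1}\in\{x_i,\rho(x_i)\},
\end{equation}
since in the latter case $s$ or $r_is$ has two equal adjacent entries.

\begin{lemma}
We have $\partial^2=0$ and $\partial N\subset N$. Thus $C_*$ is a chain complex.
\end{lemma}

\begin{proof}
For a chain $c$, let $(c,x)$ be the result of appending $x$ to each tuple, and
$c^x$ the result of acting by $x$ on all entries. The map $c\mapsto c^x$ commutes
with $d_i$ and $r_i$, so it commutes with $\partial$ and preserves $N$. If $c$ has
degree $k-1$, the definition gives the familiar identity
(cf.\ \cite[Observation~1.5]{PR})
\[
\partial(c,x)=(\partial c,x)+(-1)^k(c-c^x).
\]
It implies $\partial^2(c,x)=(\partial^2c,x)$, whence $\partial^2=0$, and also
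\[
\partial(c,x,x)=(\partial c,x,x),\qquad
\partial\{(c,x)+(c^x,\rho(x))\}=(\partial c,x)+((\partial c)^x,\rho(x)).
\]
Every generator of $N$ arises from $(c,x,x)$ or $(c,x)+(c^x,\rho(x))$ by appending
entries. By the identity, appending an entry preserves the property that a chain and
its boundary both lie in $N$.
\end{proof}

\section{Colorings and weights}\label{sec:weights}

Let $n\geq2$. Let $B$ be $\R^n$ or $[0,1]\times\R^n$ with the standard orientation,
put $m=\dim B$, and let $\pi:B\times\R\to B$ be the projection. Let
$W\subset B\times\R$ be a compact submanifold of codimension two, possibly
non-orientable. If $B=\R^n$, we assume that $W$ is closed; links and surface-links
are the cases $n=2$ and $n=3$. If $B=[0,1]\times\R^n$, we assume that $W$ is a
cobordism between closed submanifolds $L_0$ and $L_1$ of $\R^{n+1}$, and is a
product near its ends.

For large $R$, call $B\times\{R\}$ the {\it roof} and $B\times\{-R\}$ the
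{\it floor}. The roof is contractible and serves as base point. A {\it tadpole}
$q=(\Delta,\alpha)$ is an oriented meridian disk $\Delta$ of $W$ with a path
$\alpha$ from $\partial\Delta$ to the roof. A {\it thread} is a path from the floor
to the roof. All paths avoid $W$, and both kinds of objects are taken up to homotopy
through objects of the same kind. We write $-q=(-\Delta,\alpha)$. For a tadpole or
thread $a$, let $a^q$ be $a$ with its path followed by the loop
$\alpha^{-1}\cdot\partial\Delta\cdot\alpha$ of $q$. The tadpoles form the
fundamental symmetric quandle of $W$ \cite{Ka07}.

\begin{definition}
A {\it coloring} of $W$ is a map $\phi$ sending tadpoles to $X$ and threads to $Y$,
such that $\phi(a^q)=\phi(a)^{\phi(q)}$ and $\phi(-q)=\rho(\phi(q))$.
\end{definition}

A coloring of a cobordism restricts to colorings of its ends.

The {\it multiplicity} of $b\in B$ is the number of points of $W$ over $b$. A point
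$b$ of finite multiplicity $k$ is {\it regular} if $\pi$ maps the tangent spaces of
$W$ at these points onto $k$ hyperplanes in general position. Then $k\le m$, and
the part of $W$ over a small neighborhood of $b$ consists of $k$ sheets
$S_1,\dots,S_k$, which we number from the bottom. There are local coordinates
$u=(u_1,\dots,u_m)$ near $b$ in which $S_i$ projects diffeomorphically onto
$\{u_i=0\}$. We call such coordinates {\it adapted}.

A coloring labels the projection in the usual way. A region of $B\setminus\pi(W)$
receives the color of a vertical thread over it. At a regular point of multiplicity
one, a sheet with a normal direction $\nu$ in $B$ receives the color of its
{\it vertical tadpole}: the boundary of the disk passes under the sheet in the
direction $\nu$, and the path goes straight up. The labels satisfy the following
{\it coloring conditions}.
\begin{itemize}
\item[(C1)] Reversing the normal of a sheet changes its label $x$ into $\rho(x)$.
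\item[(C2)] When we cross the projection of a sheet labeled $x$ in the direction of
its normal, the label $a$ of a region or of a lower sheet becomes $a^x$, and the
label of a higher sheet is unchanged.
\end{itemize}
Indeed, the vertical paths on the two sides differ by the loop of the crossed sheet
if they start below it, and slide into each other if they start above it.

Let $u$ be adapted at a regular point of multiplicity $k$. Put
$s(u)=(y,x_1,\dots,x_k)$, where $y$ is the label of the region
$\{u_1,\dots,u_k<0\}$ and $x_i$ is the label of $S_i$ along this region, with the
outward normal. Let $\epsilon(u)=\pm1$ be the orientation sign of the frame
$(\partial/\partial u_m,\dots,\partial/\partial u_1)$. By (C1) and (C2), for
$i\le k$,
\begin{equation}\label{eq:flip}
u_i\mapsto-u_i\quad\mbox{changes}\quad(\epsilon(u),\,s(u))\quad\mbox{into}\quad
(-\epsilon(u),\,r_is(u)).
\end{equation}

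\begin{definition}
We call $W$ {\it generic} if every point of multiplicity at least $m-1$ is regular.
Its {\it vertices} are then the points of multiplicity $m$, and its {\it edges} are
the components of the $1$-manifold of points of multiplicity $m-1$. The
{\it weights} of a vertex $v$ and of a directed edge $e$ are
\[
w(v)=\epsilon(u)s(u)\in C_m,\qquad w(e)=\epsilon(u)s(u)\in C_{m-1}.
\]
In the first formula $u$ is adapted at $v$. In the second, $u$ is adapted at a point
of $e$, and $u_m$ increases along $e$.
\end{definition}

No condition is imposed at points of smaller multiplicity. For a surface-link
diagram, the vertices are the triple points and the edges are the double curves. The
next lemma is the purpose of the relation $r_is=-s$, as observed in \cite{KO}.

\begin{lemma}\label{lem:weights}
The weights are well defined, and reversing an edge changes the sign of its weight.
\end{lemma}

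\begin{proof}
Let $u$ and $u'$ be two choices at the same point. By \eqref{eq:relations} and
\eqref{eq:flip}, we may assume that $du'_i$ is a positive multiple of $du_i$ there
for each $i\le k$. Then $s(u)=s(u')$. The Jacobian matrix is triangular with positive
diagonal, so $\epsilon(u)=\epsilon(u')$. The same coordinates serve at nearby points
of an edge, so $w(e)$ does not depend on the point. To reverse the edge, replace
$u_m$ by $-u_m$; this changes only $\epsilon(u)$.
\end{proof}

\section{The boundary formula}\label{sec:boundary}

In this section $W$ is generic and colored.

\begin{lemma}\label{lem:pigeon}
Every point $b\in B$ of multiplicity less than $m-1$ has a neighborhood which meets
no vertex or edge of non-zero weight.
\end{lemma}

\begin{proof}
For each point $p_j$ of $W$ over $b$, choose a neighborhood $U_j$ such that
$(U_j,U_j\cap W)$ is diffeomorphic to $(\R^{m+1},\R^{m-1})$, or to half of this pair
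if $b\in\partial B$. Choose a convex open neighborhood $V_j\subset U_j$ of $p_j$. By
compactness, the part of $W$ over some neighborhood of $b$ lies in $\bigcup V_j$.

Let $b'$ be a point of multiplicity at least $m-1$ in this neighborhood, and let $u$
be adapted at $b'$. There are fewer than $m-1$ sets $V_j$, so one of them contains two
points of $W$ over $b'$. By convexity it contains two consecutive ones, say on $S_i$
and $S_{i+1}$, and the segment between them.

Slide the paths of the tadpoles defining $x_i$ and $x_{i+1}$ in $s(u)$ onto one
vertical line, over a point of $\{u_1,\dots,u_k<0\}$ close to $b'$. They become two
tadpoles inside $U_j$ with a common endpoint, followed by the same path to the roof.
In $(\R^{m+1},\R^{m-1})$, two tadpoles with a common endpoint are homotopic up to the
orientation of the disk, because winding of the path is undone by rotating the disk.
Hence $x_{i+1}\in\{x_i,\rho(x_i)\}$, and $s(u)=0$ by \eqref{eq:relations}.
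\end{proof}

By the lemma, the vertices and edges of non-zero weight lie in a compact subset of
$\pi(W)$ consisting of points of multiplicity at least $m-1$. This subset is covered
by finitely many adapted charts, in each of which the vertices and edges form one
coordinate axis or the union of all of them. So only finitely many vertices and edges
have non-zero weight, and each such edge is a circle or an arc whose ends are at
vertices or on $\partial B$. In particular we can define
\[
c_W=\sum_v w(v)\in C_m .
\]

\begin{theorem}\label{thm:boundary}
{\rm(1)} If $B=\R^n$, then $\partial c_W=0$.

{\rm(2)} If $B=[0,1]\times\R^n$ and the ends $L_0$, $L_1$ are generic, then
$\partial c_W=(-1)^n(c_{L_1}-c_{L_0})$.
\end{theorem}

\begin{proof}
To each end of an edge, assign the weight of the edge directed toward that end. The
two ends of an arc cancel by Lemma~\ref{lem:weights}, so the sum over all ends is
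zero. We now group the ends by their position.

Let $v$ be a vertex with adapted coordinates $u$. The edges at $v$ are the $2m$
half-axes. On the negative $u_i$-axis, directed toward $v$, use the coordinates
$(u_1,\dots,\widehat{u_i},\dots,u_m,u_i)$. They give the weight
$(-1)^{m-i}\epsilon(u)\,d_is(u)$. By \eqref{eq:flip}, the positive $u_i$-axis
directed toward $v$ has the weight $-(-1)^{m-i}\epsilon(u)\,d_ir_is(u)$. Thus the ends
at $v$ contribute
\[
(-1)^m\epsilon(u)\sum_{i=1}^m(-1)^i\{d_is(u)-d_ir_is(u)\}=(-1)^m\partial w(v).
\]
In case (1) there are no other ends, and so $\partial c_W=0$.

In case (2) the other ends are the vertices of $L_0$ and $L_1$. Extend adapted
coordinates at such a vertex by $u_m=-t$ for $L_0$ and by $u_m=t$ for $L_1$, where
$t$ is the coordinate of $[0,1]$. We see that these ends contribute $-c_{L_0}$ and
$c_{L_1}$. Hence $(-1)^{n+1}\partial c_W+c_{L_1}-c_{L_0}=0$.
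\end{proof}

\section{Cocycle invariants of links and surface-links}\label{sec:invariants}

Let $L\subset\R^{n+1}$ be a closed submanifold of codimension two, and let $h_t$
$(0\le t\le1)$ be an isotopy of $\R^{n+1}$ with $h_0={\rm id}$. Isotopies are taken
with compact support, and the roof and the floor outside the support. Suppose that
$L$ and $L'=h_1(L)$ are generic. The following is a standard dimension count.

\begin{lemma}\label{lem:generic}
The isotopy can be changed, keeping $h_0$ and $h_1$, so that its trace
$W=\{(t,h_t(p))\mid t\in[0,1],\ p\in L\}$ is a generic cobordism.
\end{lemma}

\begin{proof}
Make $h_t$ stationary for $t\le1/3$ and for $t\ge2/3$. Let $\lambda(t)\ge0$ be smooth
and positive exactly on $(1/4,3/4)$, and let $\chi$ be a compactly supported function
equal to $1$ near $L$. Replace $h_t$ by $h_t+\lambda(t)\chi\cdot(P,0)$, where
$P:\R^{n+1}\to\R^n$ is a polynomial map of a fixed large degree. For small $P$ this is
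again an isotopy. Where $\lambda(t)=0$, the trace agrees to first order with a
cylinder on $L$ or $L'$, so the genericity condition holds there.

Put $g_t=\pi\circ h_t|_L$. For $n\le k\le n+2$, the tuples $(t,p_1,\dots,p_k)$ with
$\lambda(t)>0$ and distinct $p_i\in L$ form a manifold of dimension $k(n-1)+1$.
Consider two conditions on the $1$-jets of $g_t$ at the $p_i$:
\begin{itemize}
\item[(a)] $g_t(p_1)=\dots=g_t(p_k)$;
\item[(b)] condition (a) holds, and $dg_t$ is not injective at some $p_i$.
\end{itemize}
The first has codimension $n(k-1)$. The second defines a finite union of submanifolds
of codimension at least $n(k-1)+2$, since $dg_t$ is an $n\times(n-1)$ matrix. The
$1$-jets of $P$ at $k$ distinct points can be prescribed arbitrarily, so the family
parametrized by $P$ is transverse to these submanifolds. By the parametric
transversality theorem \cite[Chapter~3, Theorem~2.7]{Hirsch}, so is almost every
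member of it.

For such $P$, the solutions of (a) form a manifold of dimension $n+1-k\le1$. Hence (b)
has no solution, and neither has (a) for $k=n+2$. For $k=n$ or $n+1$, the tangent space
to the solutions of (a) is isomorphic to the intersection of the $k$ projected tangent
hyperplanes of $W$. As its dimension is $n+1-k$, these hyperplanes are in general
position.
\end{proof}

\begin{proposition}\label{prop:isotopy}
Let $L$ be colored, and give $L'$ the coloring transported by $h_1$. Then $c_L$ and
$c_{L'}$ are homologous $n$-cycles of $C_*$.
\end{proposition}

\begin{proof}
Take $W$ as in Lemma~\ref{lem:generic}. The diffeomorphism $(t,p)\mapsto(t,h_t(p))$
carries the product coloring of $[0,1]\times L$ to a coloring of $W$ with the given
colorings at its ends. Apply Theorem~\ref{thm:boundary} to $L$, $L'$ and $W$.
\end{proof}

It remains to restate this for diagrams. Let $n=2$ or $3$, and let $D$ be a diagram of
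a link or surface-link $L\subset\R^{n+1}$. Then $L$ is generic. An
{\it $(X,\rho)_Y$-coloring} $C$ of $D$ is a labeling, subject to (C1) and (C2), of the
regions and of the normally oriented {\it semi-sheets}, that is, the pieces into which
the crossings or double curves cut the projection. The chain $c_{D,C}$ of \cite{KO} is
the sum of $\epsilon(u)s(u)$ over the crossings or triple points; the ``specified
region'' used there is our $\{u_1,\dots,u_n<0\}$.

We use the Wirtinger presentation in the form given in \cite[\S4]{Ka14}:
{\it the fundamental symmetric quandle of $L$ is presented by the vertical tadpoles of
the semi-sheets, with the relations among sheets in {\rm(C1)} and {\rm(C2)}; and
sending a tadpole to its loop identifies its associated group with
$\pi_1(\R^{n+1}\setminus L)$.}

It follows that the colorings of $D$ correspond bijectively to the colorings of $L$.
Indeed, the labels of the semi-sheets extend uniquely to a homomorphism $\phi$ on
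tadpoles, which induces $\psi:\pi_1(\R^{n+1}\setminus L)\to G_{(X,\rho)}$. The
fundamental group acts simply transitively on threads. If $\ell$ is a vertical thread
over the unbounded region and $y$ is the label of that region, we must put
$\phi(\ell\cdot g)=y^{\psi(g)}$. This defines a coloring of $L$, and by (C2) it gives
the prescribed label to every region. Under this correspondence, $c_{D,C}=c_L$.

In \cite{KO}, an {\it $(X,\rho)_Y$-colored link} or {\it surface-link} is an
equivalence class of colored diagrams. The equivalence is generated by replacing
$(D,C)$ with $(D',C')$, where $D'$ results from a Reidemeister or Roseman move in a
ball $E\subset\R^n$, and $C'$ is the one coloring of $D'$ that agrees with $C$
outside $E$. (The labels inside $E$ are forced by (C1) and (C2), from the top sheet
downward.)

\begin{theorem}[Kamada--Oshiro]\label{thm:main}
Let $(D,C)$ be an $(X,\rho)_Y$-colored diagram of a link $(n=2)$ or a surface-link
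$(n=3)$, not necessarily orientable. Then $c_{D,C}$ is an $n$-cycle, and
$[c_{D,C}]\in H_n^{{\rm Q},\rho}(X)_Y$ depends only on the $(X,\rho)_Y$-colored link
or surface-link.
\end{theorem}

\begin{proof}
The chain is a cycle by Theorem~\ref{thm:boundary}(1). A move in $E$ is the projection
of an isotopy supported in $E\times\R$. This isotopy fixes the vertical threads and
tadpoles outside $E\times\R$, so it transports $C$ to $C'$. Now apply
Proposition~\ref{prop:isotopy}.
\end{proof}

An {\it $n$-cocycle} with values in an abelian group $A$ is a homomorphism
$\theta:C_n\to A$ with $\theta\circ\partial=0$. Letting $C$ range over all
$(X,\rho)_Y$-colorings of $D$, we obtain multi-sets
\[
{\cal H}(D)=\{[c_{D,C}]\}_C,\qquad \Phi_\theta(D)=\{\theta(c_{D,C})\}_C .
\]

\begin{corollary}
The multi-sets ${\cal H}(D)$ and $\Phi_\theta(D)$ depend only on the ambient isotopy
class of the link or surface-link.
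\end{corollary}

\begin{proof}
An isotopy transports colorings bijectively, and preserves their homology classes by
Proposition~\ref{prop:isotopy}.
\end{proof}

\section{Examples and applications}\label{sec:applications}

We record how Theorems~6.7, 8.5, 8.6 and 9.5 of \cite{KO} follow. The deductions are
those of \cite{KO}. For an oriented diagram $D^+$, let $\Phi_\theta^{\rm ori}(D^+)$ be
the multi-set of \cite{CJKLS03, CKS01}. It is defined like $\Phi_\theta$, but only the
normals given by the orientation are used: the labels satisfy (C2), and at each vertex
every $u_i$ increases along the normal of $S_i$.

\begin{corollary}
If $D^+$ is $D$ with any orientation, then
$\Phi_\theta(D)=\Phi^{\rm ori}_\theta(D^+)$.
\end{corollary}

\begin{proof}
A coloring of $D^+$ extends uniquely to the opposite normals by (C1). The weights
agree by Lemma~\ref{lem:weights}.
\end{proof}

Let $t(F)$ be the least number of triple points in a diagram of a surface-link $F$.

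\begin{corollary}\label{cor:triple}
Let $\theta:C_3\to\Z$ be a cocycle with $|\theta(s)|\le1$ for all
$s\in Y\times X^3$. Then $|\theta(c_{D,C})|\le t(F)$ for every colored diagram
$(D,C)$ of $F$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:isotopy}, $c_{D,C}$ is homologous to a sum of $t(F)$ signed
tuples.
\end{proof}

\begin{example}
Write the dihedral quandle of order four as $X=\{\pm a,\pm b\}$, with $x^z=x$ if
$z=\pm x$ and $x^z=-x$ otherwise. Let $\rho(x)=-x$, and let $Y$ be a point, which we
omit from the notation. For signs $\delta_i$ put
\[
\theta(\delta_1a,\delta_2b,\delta_3a)=\delta_1\delta_3,\qquad
\theta(\delta_1b,\delta_2a,\delta_3b)=-\delta_1\delta_3,
\]
and let $\theta$ vanish on the other triples.\footnote{This is Example~9.3 of
\cite{KO} with a change of signs. The arXiv version has $\delta_1\delta_2\delta_3$ in
place of $\delta_1\delta_3$, and that product is not reversed by $r_2$.}
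On the displayed triples, $r_1$ reverses $\delta_1$, $r_2$ reverses $\delta_1$ and
$\delta_2$, and $r_3$ reverses $\delta_2$ and $\delta_3$. So $\theta$ is defined on
$C_3$. By \eqref{eq:relations}, $C_4$ is generated by the tuples $s$ whose letters
alternate. In $\partial s$, the terms with $i=1$ cancel, those with $i=2,3$ vanish,
and the two triples with $i=4$ differ by reversing both $\delta_1$ and $\delta_3$.
Hence $\theta$ is a cocycle.

Let $F^{(k)}$ be Satoh's two-component non-orientable surface-link \cite{Satoh}. We
take from \cite[\S9]{KO} its diagram $D$ with $2k$ triple points, and the coloring $C$
with $c_{D,C}=k(a,b,a)-k(b,a,b)$. Let $K$ be an orientable surface-knot. Attach a small
diagram of $K$ to a sheet of $D$ by a tube, and extend the normal and the label $x$ of
that sheet over all of it. The new triple points have weight $\pm(x,x,x)=0$. Thus
Corollary~\ref{cor:triple} gives $t(F^{(k)}\#K)\ge2k$, and equality holds if $t(K)=0$.
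\end{example}

\end{document}
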